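\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nn}{\mathbb{N}_0}
\newcommand{\RN}{\R^N}
\newcommand{\RNo}{\R^N\setminus\{0\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\Omega}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\skp}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Lin}{Lin}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\Lz}{\mathrm{L}^2}
\newcommand{\Lloc}{\mathrm{L}^2_{\mathrm{loc}}}
\newcommand{\Cc}{\mathring{\mathrm{C}}^\infty}
\newcommand{\Lq}[1]{\mathrm{L}^{2,q}_{#1}}
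\newcommand{\Ro}[1]{{}_0\mathring{\mathrm{R}}^q_{#1}}
\newcommand{\Do}[1]{{}_0\mathrm{D}^q_{#1}}
\newcommand{\bR}[1]{{}_0\mathring{\mathbb{R}}^q_{#1}}
\newcommand{\bD}[1]{{}_0\mathbb{D}^q_{#1}}
\newcommand{\Hd}[1]{\mathcal{H}^q_{#1}}
\newcommand{\Kd}[1]{\mathcal{K}^q_{#1}}
\newcommand{\nn}{\mathfrak{n}}

\title{\sc Hodge-Helmholtz Decompositions of Weighted Spaces
in Arbitrary Exterior Domains with Measurable Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all $s\in\R$ for which the weighted space $\Lq{s}(\om)$ of $q$-forms splits, up to a finite dimensional defect, into irrotational and $\eps$-solenoidal forms. Here $\om\subset\RN$ is any open set with compact complement and $\eps$ is any bounded, measurable, symmetric and uniformly positive medium. The decomposition fails exactly on a closed symmetric set $\Sigma(\eps)$, which is independent of $\om$ and is described by a Liouville property of the H-limits of the dilates of $\eps$. The defect is the number of entire solutions of prescribed growth for any one of these limits. If the limits are constant, as for periodic and ergodic media and for media converging at infinity, then $\Sigma(\eps)=\pm(N/2+\Nn)$. This frees Pauly's decomposition theorem from its assumptions on the boundary, on smoothness and on the rate of decay. We also bound, sharply in many cases, the range of weights admissible for all media of given contrast. The appendix contains the results for vector fields in $\R^3$.

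\medskip\noindent{\bf AMS MSC-Classifications} 35Q60, 58A14, 35B27, 35B53, 78A30
\end{abstract}

\tableofcontents

\section{Introduction}

Splitting a field into an irrotational and a solenoidal part is a basic step in the analysis of Maxwell's equations. In $\Lz$ it needs no regularity. For every open set $\om\subset\RN$ and every bounded, measurable, symmetric and uniformly positive transformation $\eps$ of $q$-forms the projection theorem gives
\begin{equation}\label{unweighted}
\Lq{}=\bR{}\oplus_\eps\eps^{-1}\bD{}\oplus_\eps\Hd{},
\end{equation}
see Picard \cite{Pic}. The three terms consist of rotations, divergences and Dirichlet forms. (Section \ref{secdef} has the definitions.) In exterior domains, low frequency expansions call for the same splitting in the spaces $\Lq{s}$ with weight $(1+|x|^2)^{s/2}$. For $s\neq0$ the sums are no longer orthogonal in the weighted norm, and they need not be closed.

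For $\om=\RN$ and $\eps=\id$ the weighted decompositions are due to Weck and Witsch \cite{WW}, who built on McOwen's theory of the Laplacian \cite{McO}. They are direct for $|s|<N/2$. For larger $|s|$ outside a discrete set they have a finite dimensional defect. Specovius-Neugebauer \cite{Spe} treated vector fields in smooth exterior domains. The closest predecessor of this paper is Pauly's theorem \cite[Theorem 3.2]{Pau}, which admits nonsmooth boundaries and variable media under the following assumptions:
\begin{itemize}
\item $N\ge3$, and $\om$ has the Maxwell local compactness property or, for some assertions, the stronger static Maxwell property;
\item $\eps$ is $\mathrm C^1$ outside a ball and tends to $\id$ at a rate $|x|^{-\tau}$, where $\tau>\max\{0,s+1-N/2\}$ and $\tau\ge-s-1$;
\item $s\notin(N/2-1+\Nn)\cup(-N/2-\Nn)$.
\end{itemize}
Osterbrink and Pauly \cite{OP} later treated mixed boundary conditions on weak Lipschitz domains in $\R^3$. For $\eps=\id$ and smooth boundaries there are also $\mathrm L^p$-theories \cite{FS,HKSSY}. For elliptic equations and systems in $\RN$ with periodic or random coefficients, Liouville theorems and large-scale estimates are known from \cite{AL,GNO,FO,AKM}, and Dario \cite{Dar} studied the homogenization of forms.

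We ask for which $s$ the decomposition holds when no more is assumed than in \eqref{unweighted}, apart from the compactness of $\RN\setminus\om$. The answer is
\[
\Lq{s}\cap(\Hd{-s})^{\perp_\eps}=\bR{s}+\eps^{-1}\bD{s}\qquad\Longleftrightarrow\qquad s\notin\Sigma(\eps).
\]
A weight $s$ belongs to $\Sigma(\eps)$ if some H-limit of the media $\eps(R\,\cdot\,)$, $R\to\infty$, carries a flux-free static field $E\ne0$ in $\RNo$ with $\|E\|_{\Lz(R<|x|<2R)}\le cR^{-s}$ for all $R>0$ (Theorem \ref{thmA}). These limits also determine the defect (Theorem \ref{thmB}). If all of them are constant, then
\[
\Sigma(\eps)=\{\pm(N/2+\sigma):\sigma\in\Nn\}
\]
and the defects are those of $\eps=\id$ (Theorem \ref{thmC}). Thus Pauly's first assumption can be dropped, and the second can be replaced by mere convergence, or by periodicity. The weight $N/2-1$ is admissible, while all other weights excluded in \cite{Pau} must be excluded.

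For general media $\Sigma(\eps)$ may contain half-lines. If the contrast of $\eps$ is at most $K$, however, the decomposition is direct for $|s|<\frac N2K^{-1/2}$. This bound is optimal for $q=N/2$ and has the optimal order for all $2\le q\le N-2$ (Theorem \ref{thmD}). We find the exact bound for many other ranks, but not for all. We work in $\Lz$ only.

Several ideas in the proofs come from elsewhere. Characterizing Fredholm operators by their limit operators goes back to Favard and Muhamadiev, see \cite{CL}, and $\Sigma(\eps)$ is an analogue, in the variable $\log|x|$, of the spectrum of Sacker and Sell \cite{SS}. We take the limits in the sense of Murat and Tartar \cite{MT}. Deriving estimates from Liouville theorems by scaling is the method of Simon \cite{Sim}; Tortone \cite{Tor} combined it with G-convergence to relate H\"older exponents of scalar equations to growth at infinity. Lemma \ref{lemfinite} adapts an argument of Colding and Minicozzi \cite{CM}. Theorem \ref{thmD} follows the pattern of Piccinini and Spagnolo \cite{PS} for plane equations and of Koshelev \cite{Kos} for systems, and its radial example is a version for forms of that of Meyers \cite{Mey}.

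\section{Definitions and preliminaries}\label{secdef}

Let $N\ge2$, $1\le q\le N-1$ and $q':=N-q$. Forms are real; the complex case follows by taking real and imaginary parts. We put $r:=|x|$, $\rho:=(1+r^2)^{1/2}$ and
\[
U_R:=\{r<R\},\qquad A_R:=\{r>R\},\qquad Z_R:=\{R<r<2R\}.
\]
Vectors are identified with $1$-forms, and $\ip$ is the interior product. As in \cite{Pau} we write $\rot:=\sum_idx^i\wedge\partial_i$ and $\dv:=\sum_idx^i\ip\partial_i$, and we call a form irrotational or solenoidal if its $\rot$ or $\dv$ vanishes. The $\Lz$-pairing is $\skp{\cdot}{\cdot}$, the norm of $\Lz(G)$ is $\|\cdot\|_G$, and $\Cc(G)$ denotes the smooth forms with compact support in $G$.

An \emph{exterior domain} is any open set $\om\subset\RN$ with compact, possibly empty, complement. After a dilation this complement lies in $U_1$. Let $\om_R:=\om\cap U_R$. A \emph{medium} is a measurable field $\eps$ on $\RN$ of symmetric transformations of $q$-forms with $c_-\le\eps\le c_+$ for some constants $c_\pm>0$. It has \emph{contrast at most $K$} if one can take $c_+/c_-\le K$. The values of $\eps$ outside $\om$ will play no role.

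Let $\Lq{s}$ be the space of $q$-forms on $\om$ with $\|E\|_s:=\|\rho^sE\|_\om<\infty$. Its dual is $\Lq{-s}$. The symbols $\perp$ and $\perp_\eps$ refer to the pairings $\skp\cdot\cdot$ and $\skp{\eps\,\cdot}{\cdot}$. We write $\dotplus$ for a direct and $\oplus_\eps$ for an $\eps$-orthogonal sum. Let
\begin{align*}
\mathcal R&:=\{\rot\Phi:\Phi\in\Cc(\om)\text{ of rank }q-1\},\\
\mathcal D&:=\{\dv\Psi:\Psi\text{ of rank $q+1$ with bounded support},\ \Psi,\dv\Psi\in\Lz(\om)\}.
\end{align*}
These spaces are orthogonal to each other. We define
\begin{align*}
\Ro{s}&:=\Lq{s}\cap\mathcal D^\perp,&\bR{s}&:=\text{closure of $\mathcal R$ in }\Lq{s},&\Hd{s}&:=\Ro{s}\cap\eps^{-1}\Do{s},\\
\Do{s}&:=\Lq{s}\cap\mathcal R^\perp,&\bD{s}&:=\text{closure of $\mathcal D$ in }\Lq{s},&\Kd{s}&:=\Ro{s}\cap\eps^{-1}\bD{s},
\end{align*}
and omit the index $s=0$. Thus $\Ro{s}$ consists of the irrotational forms with vanishing tangential trace, $\Do{s}$ of the solenoidal forms and $\Hd{s}$ of the Dirichlet forms. These are the spaces of \cite{Pau}. Under the assumptions made there, $\bR{s}$ and $\bD{s}$ also agree with the spaces so denoted in \cite{Pau}, by Theorems 3.4 and 3.5 of that paper. In our setting $\Hd{}$ may have infinite dimension. Clearly $\Kd{s}=\{0\}$ for $s\ge0$.

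Compactly supported solenoidal $q$-forms on $\RN$ are divergences of compactly supported forms. Hence
\begin{equation}\label{B}
\begin{gathered}
\text{$\mathcal D$ contains all solenoidal $q$-forms in $\Cc(A_1)$}\\
\text{and is orthogonal to all irrotational ones.}
\end{gathered}
\end{equation}

We call a $q$-form \emph{exact} in an open set $G$ if it is orthogonal to all solenoidal forms in $\Cc(G)$, and \emph{coexact} if it is orthogonal to all irrotational ones. Both properties pass to weak limits. In $\RN$ they mean irrotational and solenoidal. In $Z_R$, $A_R$ and $\RNo$ they mean the same, except that the flux through the spheres has to vanish as well for exact $(N-1)$-forms and for coexact $1$-forms.

We use the div-curl lemma \cite{RRT}: if $E_n\wto E$ and $D_n\wto D$ in $\Lloc(G)$ with $\rot E_n=0$ and $\dv D_n=0$, then $E_n\cdot D_n\to E\cdot D$ as distributions. Media $\eps_n$ with common bounds $c_\pm$ \emph{H-converge} to a medium $\eps_\infty$ if for all such $G$, $E_n$, $D_n$, and along every subsequence,
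\begin{equation}\label{Hconv}
\eps_nE_n-D_n\to F\ \text{ in }\Lloc(G)\qquad\Longrightarrow\qquad\eps_\infty E-D=F .
\end{equation}
Convergence almost everywhere implies H-convergence. The following lemma is classical for $q=1$ \cite{MT}. We include its proof in Appendix \ref{appH}.

\begin{lem}\label{lemH}
Every sequence of media with bounds $c_\pm$ has a subsequence which H-converges to a medium with the same bounds.
\end{lem}

A \emph{limit medium} of $\eps$ is an H-limit of $\eps(R_n\,\cdot\,)$ for some $R_n\to\infty$. We call $s\in\R$ \emph{critical}, and write $s\in\Sigma(\eps)$, if there are a limit medium $\eps_\infty$ and a $q$-form $E\neq0$ in $\Lloc(\RNo)$ with
\begin{equation}\label{crit}
E\text{ exact and }\eps_\infty E\text{ coexact in }\RNo,\qquad\sup_{R>0}R^s\|E\|_{Z_R}<\infty .
\end{equation}
Finally, for $s\ge0$ let $\mathcal W_s(\eps_\infty)$ be the space of all $E\in\Lloc(\RN)$ with
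\[
\rot E=0\ \text{ and }\ \dv\eps_\infty E=0\ \text{ in }\RN,\qquad\sup_{R\ge1}R^{-s}\|E\|_{U_R}<\infty .
\]

\section{Results}

Let $\om$ be any exterior domain and $\eps$ any medium. The first theorem identifies the admissible weights.

\begin{theo}\label{thmA}
The set $\Sigma(\eps)$ is closed and symmetric and does not contain $0$. For $s\in\R$ the following are equivalent:
\begin{itemize}
\item[\bf(a)] $s\notin\Sigma(\eps)$.
\item[\bf(b)] $\Ro{s}+\eps^{-1}\bD{s}$ is closed in $\Lq{s}$.
\item[\bf(c)] $\Ro{s}+\eps^{-1}\Do{s}$ is closed in $\Lq{s}$.
\item[\bf(d)] $\bR{s}+\eps^{-1}\bD{s}=\Lq{s}\cap(\Hd{-s})^{\perp_\eps}$.
\end{itemize}
\end{theo}

For these weights we obtain

\begin{theo}\label{thmB}
Let $0\le s\notin\Sigma(\eps)$. Then $\nn(s):=\dim\mathcal W_s(\eps_\infty)$ is finite, is the same for all limit media $\eps_\infty$, and is locally constant in $s$, with $\nn(0)=0$. The following decompositions hold:
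\begin{itemize}
\item[\bf(i)] We have
\[
\Lq{-s}=\Ro{-s}+\eps^{-1}\bD{-s},
\]
and the intersection $\Kd{-s}$ has dimension $\nn(s)$. If $N\ge3$, then $\Hd{-s}=\Hd{}\dotplus\Kd{-s}$.
\item[\bf(ii)] There is a space $\mathcal S_s\subset\Cc(\om)$ of dimension $\nn(s)$ with
\[
\Lq{s}=\big(\Ro{s}\oplus_\eps\eps^{-1}\bD{s}\big)\dotplus\mathcal S_s .
\]
If $N\ge3$, then $\bR{s}\oplus_\eps\eps^{-1}\bD{s}$ has codimension $\nn(s)$ in $\Lq{s}\cap(\Hd{})^{\perp_\eps}$.
\item[\bf(iii)] Let $N\ge3$ and $\nn(s)=0$, and let $s<N/2-1$ if $q=1$. Then for $t=\pm s$ we have $\Hd{t}=\Hd{}$ and
\[
\Lq{t}=\bR{t}\dotplus\eps^{-1}\bD{t}\dotplus\Hd{}.
\]
\end{itemize}
All direct sums have continuous projections.
\end{theo}

We say that $\eps$ \emph{homogenizes at infinity} if all its limit media are constant. Different sequences $R_n$ may give different constants.

\begin{theo}\label{thmC}
If $\eps$ homogenizes at infinity, then $\Sigma(\eps)=\{\pm(N/2+\sigma):\sigma\in\Nn\}$ and
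\[
\nn(s)=\sum_{0\le\sigma<s-N/2}\mu^q_\sigma,\qquad
\mu^q_\sigma:=\binom Nq\binom{N-1+\sigma}{\sigma}\frac{qq'(N+2\sigma)}{N(q+\sigma)(q'+\sigma)}.
\]
\end{theo}

\begin{lem}\label{lemex}
A medium $\eps$ homogenizes at infinity in each of the following cases:
\begin{itemize}
\item[\bf(i)] $\inf_{\eps_0}R^{-N}\int_{Z_R}|\eps-\eps_0|\to0$ as $R\to\infty$, the infimum being over constant $\eps_0$.
\item[\bf(ii)] $R^{-N}\int_{U_R}|\eps-\eps_0|\to0$ as $R\to\infty$, where $\eps_0$ is a periodic medium, or almost any realization of a stationary ergodic random medium with deterministic bounds.
\end{itemize}
\end{lem}

\begin{rem}\label{remP}
The media of \cite{Pau} fall under Lemma \ref{lemex} (i). Two points of comparison should be noted.
\begin{itemize}
\item For $s>N/2$, \cite{Pau} gives an explicit complement in terms of potential forms. Its membership in $\Lq{s}$ depends on the decay of $\eps-\id$. We give only the dimension of a complement.
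\item We do not recover the identity $\Lq{s}=\bR{s}+\eps^{-1}\bD{s}$ stated in \cite[Theorem 3.2 (i)]{Pau} for $s<-N/2$ and $q\ne1$. By Theorem \ref{thmA} (d) it requires $\Hd{-s}=\{0\}$, and by Lemma \ref{lemdir} (ii) this fails if $\dim\Hd{}>\nn(-s)$.
\end{itemize}
\end{rem}

Now fix a contrast $K\ge1$. Let $\Sigma_K$ be the set of all $s>0$ which are critical for some medium of contrast at most $K$, and let $s_K:=\inf\Sigma_K$. By the first two theorems, $(-s_K,s_K)$ is the largest open interval around $0$ on which
\begin{equation}\label{direct}
\Lq{s}=\Ro{s}\dotplus\eps^{-1}\bD{s}
\end{equation}
holds for all these media. With $\kappa:=K^{1/2}-K^{-1/2}$ and $\lambda_\sigma:=(q+\sigma)(q'+\sigma)$ we put
\begin{align*}
I_\sigma&:=\big\{s>0:|(N/2+\sigma)^2-s^2|\le\kappa s\sqrt{\lambda_\sigma}\big\},\qquad\sigma\in\Nn,\\
s^\flat&:=\min I_0=\tfrac12\big(\sqrt{N^2+\kappa^2qq'}-\kappa\sqrt{qq'}\big).
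\end{align*}

\begin{theo}\label{thmD}
\begin{itemize}
\item[\bf(i)] $\Sigma_K\subset\bigcup_\sigma I_\sigma$ and $s_K\ge\frac N2K^{-1/2}$. For $q=N/2$ both are equalities.
\item[\bf(ii)] Let $2\le q\le N-2$, with $N$ even if $q\in\{2,N-2\}$. Then $I_0\subset\Sigma_K$. Moreover $s_K=s^\flat$ whenever $(s^\flat)^2\ge(N/2-q)^2-qq'$, in particular for every $K$ if $|N/2-q|\le N/\sqrt8$.
\item[\bf(iii)] If $2\le q\le N-2$, then $s_K\le c(N)K^{-1/2}$.
\item[\bf(iv)] If $q\in\{1,N-1\}$, then $N/2-1<s_K\le\sqrt{(N/2-1)^2+(N-1)/K}$.
\end{itemize}
\end{theo}

\begin{rem}
The largest interval around $0$ on which \eqref{direct} holds for all media, whatever their contrast, is therefore $[1-N/2,N/2-1]$ if $q\in\{1,N-1\}$, and $\{0\}$ otherwise. The lower bound in (iv) comes from the H\"older exponent of De Giorgi and Nash; see \cite{Tor,Gue} on its optimal size. Outside the cases named in (i) and (ii) we do not determine $s_K$ exactly.
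\end{rem}

\begin{rem}
The equivalence of (a) and (b) and the displayed decompositions in Theorem \ref{thmB} (i), (ii) use no property of $\mathcal D$ other than \eqref{B}. They hold for every space $\mathcal D\subset\Lq{}$ of forms with bounded support which satisfies \eqref{B}. This covers mixed boundary conditions. The magnetic boundary condition also follows by applying the Hodge star operator.
\end{rem}

\section{Proofs}

We abbreviate $X_s:=\Ro{s}$ and $Y_s:=\bD{s}$. By definition $X_s$ and $Y_{-s}$ are each other's annihilators, and both families decrease as $s$ increases. Given $R_n\to\infty$, we extend forms on $\om$ by zero and write
\[
\eps_n:=\eps(R_n\,\cdot\,),\qquad E^{(n)}:=R_n^{N/2}E(R_n\,\cdot\,).
\]
The map $E\mapsto E^{(n)}$ preserves the $\Lz$-norm.

Our main tool is a cut-off which preserves the differential constraints and acts only far from the boundary. Fix $\chi\in\Cc(U_2)$ with $0\le\chi\le1$ and $\chi=1$ near $\overline{U_1}$. By Hodge theory on the smooth domain $Z_1$ \cite{Sch}, each exact $E\in\Lz(Z_1)$ equals $\rot u$, where $u\in\mathrm H^1(Z_1)$ depends linearly and continuously on $E$. Put $\Gamma_1E:=\rot\chi\wedge u$, and let $\Gamma_1$ vanish on the orthogonal complement of the exact forms. By Rellich's theorem $\Gamma_1$ is compact on $\Lz(Z_1)$. Dilation gives $\chi_R$ and a unitarily equivalent operator $\Gamma_R$ on $\Lz(Z_R)$. For $E$ exact in $Z_R$ let
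\[
T_RE:=\chi_RE+\Gamma_RE .
\]
This form equals $E$ near $\overline{U_R}$, is the rotation of $\chi_R$ times a potential in $Z_R$, and vanishes near $\overline{A_{2R}}$. Moreover $\|T_RE\|_{Z_R}\le c\|E\|_{Z_R}$ with $c$ independent of $R$. If $E$ is exact in $A_R$, then $E-T_RE$, extended by zero, is irrotational in $\RN$. The Hodge star operator gives a cut-off $T'_R$ with the corresponding properties for coexact forms. Letting $R\to0$ in $E-T_RE$ we see:
\begin{equation}\label{remov}
\text{if $E\in\Lloc(\RN)$ is exact in $\RNo$, then $\rot E=0$ in $\RN$,}
\end{equation}
and likewise for coexact forms.

\begin{lem}\label{lemXY}
Let $s,t\in\R$ and $R\ge1$.
\begin{itemize}
\item[\bf(i)] The forms in $X_s$ are exact in $A_1$, and those in $Y_s$ are coexact in $A_1$.
\item[\bf(ii)] A form in $\Lq{s}$ which vanishes near $\overline{U_1}$ belongs to $X_s$ if it is irrotational in $\RN$, and to $Y_s$ if it is solenoidal in $\RN$.
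\item[\bf(iii)] If $E\in X_s$, then $T_RE\in X_t$, and $T_RE\to E$ in $\Lq{s}$ as $R\to\infty$.
\item[\bf(iv)] $Y_s\cap\Lq{t}\subset Y_t$.
\end{itemize}
\end{lem}

\begin{proof}
Assertion (i) follows from \eqref{B}. For $E$ exact in $A_1$ we have $\|E-T_RE\|_s\le c\|\rho^sE\|_{A_R}$, and similarly for $T_R'$. Cutting off and mollifying, we approximate a form as in (ii) by irrotational, respectively solenoidal, forms in $\Cc(A_1)$. So (ii) follows from \eqref{B}. If $E\in X_s$, then $E-T_RE\in X_s$ by (ii). Hence $T_RE$ is orthogonal to $\mathcal D$ and has bounded support, which gives (iii). For $D\in Y_s\cap\Lq{t}$ and $E\in X_{-t}$, (iii) yields $\skp ED=\lim\skp{T_RE}D=0$. This proves (iv).
\end{proof}

Let $E\in X_s$, $D\in Y_s$ and $F:=\eps E-D$. By (iii), $0=\skp{T_RE}{D}=\skp{\chi_RE}{\eps E-F}+\skp{\Gamma_RE}D$ for $R\ge1$. This gives the Caccioppoli inequality
\begin{equation}\label{cacc}
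c_-\|E\|^2_{\om_R}\le\|F\|_{\om_{2R}}\|E\|_{\om_{2R}}+\|\Gamma_RE\|_{Z_R}\|D\|_{Z_R}.
\end{equation}
It is our substitute for compactness at the boundary.

\begin{lem}\label{lemfinite}
$\dim\Kd{t}<\infty$ for all $t\in\R$.
\end{lem}

\begin{proof}
Let $t=-s<0$ and $\theta:=16^{-s}$. By \eqref{cacc} and the compactness of $\Gamma_1$ there is $M\in\mathbb N$ such that, for every $R\ge1$, the inequality $\|E\|^2_{\om_R}\le\theta\|E\|_{\om_{2R}}^2$ holds on a subspace of $\Kd{t}$ of codimension at most $M$. Take $k>M$ independent forms in $\Kd{t}$, and let $g(R)$ be their Gram determinant in $\Lz(\om_R)$. For large $R$ it is positive, and the min-max principle gives $g(R)\le\theta^{k-M}g(2R)$. On the other hand $g(R)\le cR^{2sk}$. Hence $16^{s(k-M)}\le4^{sk}$, that is, $k\le2M$.
\end{proof}

The next lemma turns the Liouville property into an estimate. For fixed $s$, and for forms $E$, $D$ with $F:=\eps E-D$, we write
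\[
e_j:=2^{js}\|E\|_{Z_{2^j}},\qquad f_j:=2^{js}\|F\|_{Z_{2^j}}.
\]

\begin{lem}\label{lemdecay}
Let $s\notin\Sigma(\eps)$. There are integers $j_0>L\ge1$ and $C>0$ such that, with $\gamma:=1/L$, the following holds. If $E$ is exact and $D$ is coexact in $A_1$, and $e_k=O(2^{\gamma k})$, then
\begin{equation}\label{decay}
e_j\le2^{-\gamma(j-i)}\max_{i-L\le k<i}e_k+4C\sum_{k\ge i-L}2^{-\gamma|j-k|}f_k\qquad\text{for }j\ge i\ge j_0 .
\end{equation}
\end{lem}

\begin{proof}
We first show that, for suitable $L$, $j_0$, $C$ and all exact $E$ and coexact $D$,
\begin{equation}\label{three}
e_j\le\tfrac14\max_{|k-j|\le L}e_k+C\max_{|k-j|\le L}f_k\qquad\text{for }j\ge j_0 .
\end{equation}
Otherwise there are, for each $n$, an index $j_n\ge2n$ and a pair with $e_{j_n}=1$ and with $e_k\le4$, $f_k\le1/n$ for $|k-j_n|\le n$. Put $R_n:=2^{j_n}$ and denote the rescaled pair $R_n^s(E^{(n)},D^{(n)})$ by $(E_n,D_n)$. For $|k|\le n$ we have
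\[
\|E_n\|_{Z_1}=1,\qquad\|E_n\|_{Z_{2^k}}\le4\cdot2^{-ks},\qquad\|\eps_nE_n-D_n\|_{Z_{2^k}}\le2^{-ks}/n .
\]
Along a subsequence $\eps_n$ H-converges to some $\eps_\infty$, and $E_n\wto E_\infty$, $D_n\wto D_\infty$ locally in $\RNo$. By \eqref{Hconv}, $D_\infty=\eps_\infty E_\infty$. So $E_\infty$ satisfies \eqref{crit} and must vanish. The div-curl lemma now gives $\eps_nE_n\cdot E_n\to0$ as distributions in $\RNo$. This contradicts $\|E_n\|_{Z_1}=1$.

Fix $j\ge i\ge j_0$. The number $M:=\sup_{k\ge i}2^{-\gamma|k-j|}e_k$ is finite. The weight $2^{-\gamma|k-j|}$ changes by at most a factor $2$ when $k$ changes by at most $L$. Applying \eqref{three} at each $k\ge i$ we obtain
\[
M\le\tfrac12M+\tfrac12\,2^{-\gamma(j-i)}\max_{i-L\le k<i}e_k+2C\sup_{k\ge i-L}2^{-\gamma|k-j|}f_k .
\]
Since $e_j\le M$, this proves \eqref{decay}.
\end{proof}

\begin{lem}\label{lemclosed}
Let $s\notin\Sigma(\eps)$ and $|t-s|<\gamma$. Then $X_t+\eps^{-1}Y_t$ is closed, and $\Kd{t}=\Kd{s}$.
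\end{lem}

\begin{proof}
Let $E\in X_t$, $D\in Y_t$ and $R:=2^{j_0}$. Then \eqref{decay} applies with $i=j_0$. We multiply it by $2^{(t-s)j}$ and use Young's inequality for convolutions in $\ell^2$ to get
\[
\|E\|_t+\|D\|_t\le c\big(\|F\|_t+\|E\|_{\om_R}\big).
\]
Inserting \eqref{cacc} and absorbing terms gives
\[
\|E\|_t+\|D\|_t\le c\big(\|\eps E-D\|_t+\|\Gamma_RE\|_{Z_R}\big).
\]
As $\Gamma_R$ is compact, the map $(E,D)\mapsto\eps E-D$ on $X_t\times Y_t$ has closed range. If $E\in\Kd{t}$, then \eqref{decay} gives $e_j=O(2^{-\gamma j})$. So $E\in\Lq{t'}$ for all $t'<s+\gamma$, and $E\in\Kd{t'}$ by Lemma \ref{lemXY} (iv). Thus $\Kd{t}$ does not depend on $t\in(s-\gamma,s+\gamma)$.
\end{proof}

The converse is proved by duality.

\begin{lem}\label{lemconv}
Let $V\subset\Lq{-s}$ be a closed subspace of forms which are coexact in $A_1$. If $\eps X_{-s}+V$ has finite codimension in $\Lq{-s}$, then $s\notin\Sigma(\eps)$.
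\end{lem}

\begin{proof}
An operator range of finite codimension is closed. So $\eps X_{-s}+V$ has a finite dimensional complement $\mathcal S\subset\Cc(\om)$. Let $\eps_\infty$ be the H-limit of $\eps_n$, let $E$ satisfy \eqref{crit}, and let $\Phi\in\Cc(\RNo)$. For large $n$ define $\Phi_n$ on $\om$ by $\Phi_n^{(n)}=\Phi$. By the open mapping theorem there are $E_n\in X_{-s}$ and $D_n\in V$ with
\[
\eps E_n-D_n-\Phi_n\in\mathcal S,\qquad\|E_n\|_{-s}+\|D_n\|_{-s}\le c\|\Phi_n\|_{-s}\le c(\Phi)R_n^{-s}.
\]
Thus $r^{-s}E_n^{(n)}$ and $r^{-s}D_n^{(n)}$ are bounded in $\Lz(A_{1/R_n})$. The supports of the rescaled elements of $\mathcal S$ shrink to the origin. Passing to weak limits and using \eqref{Hconv}, we obtain an exact form $E'$ and a coexact form $D'$ in $\RNo$ with
\[
\eps_\infty E'-D'=\Phi,\qquad r^{-s}E'\in\Lz(\RN).
\]
For $R\ge2$ put
\begin{equation}\label{twocut}
E_R:=(T_R-T_{1/R})E,\qquad D_R:=(T'_R-T'_{1/R})\eps_\infty E .
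\end{equation}
These forms have compact support in $\RNo$ and are irrotational and solenoidal, respectively. By mollification $\skp{E_R}{D'}=\skp{D_R}{E'}=0$. Moreover $\eps_\infty E_R-D_R$ vanishes outside $Z_R\cup Z_{1/R}$. Hence for large $R$
\[
|\skp E\Phi|=|\skp{\eps_\infty E_R-D_R}{E'}|\le c\|r^sE\|_{Z_R\cup Z_{1/R}}\|r^{-s}E'\|_{Z_R\cup Z_{1/R}}.
\]
As $R\to\infty$ the first norm stays bounded and the second tends to zero. So $E=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
With respect to $\skp{\eps\,\cdot}\cdot$ the annihilators of $X_s$, $\bR{s}$, $\eps^{-1}Y_s$ and $\eps^{-1}\Do{s}$ are $\eps^{-1}Y_{-s}$, $\eps^{-1}\Do{-s}$, $X_{-s}$ and $\bR{-s}$. So the sum in (b) has the annihilator $\Kd{-s}$, which is finite dimensional by Lemma \ref{lemfinite}.

Lemma \ref{lemclosed} shows that (a) implies (b). If (b) holds, then the sum in (c) contains a closed subspace of finite codimension and is therefore closed. If (c) holds, then that sum has finite codimension, since its annihilator lies in $\Kd{-s}$. The forms in $\Do{s}$ which are coexact in $A_1$ make up a closed subspace $V$ of codimension at most one. So Lemma \ref{lemconv} gives $-s\notin\Sigma(\eps)$. Repeating this chain for $-s$, we see that (a), (b), (c) are equivalent and that $\Sigma(\eps)$ is symmetric.

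The right hand side of (d) is the closure of the left hand side. The sum of two closed subspaces is closed if and only if the sum of their annihilators is \cite[Theorem IV.4.8]{Kat}. Hence (d) for $s$ is equivalent to (c) for $-s$. Finally, (b) holds for $s=0$ by the projection theorem, and the complement of $\Sigma(\eps)$ is open by Lemma \ref{lemclosed}.
\end{proof}

We turn to the computation of the defect.

\begin{lem}\label{lemindex}
If $0\le s\notin\Sigma(\eps)$, then $\dim\Kd{-s}=\dim\mathcal W_s(\eps_\infty)$ for each limit medium $\eps_\infty$.
\end{lem}

\begin{proof}
For $s=0$ both spaces are trivial. Let $s>0$ and let $\eps_\infty$ be the H-limit of $\eps_n$. We apply \eqref{decay} at the weight $-s$ with $F=0$ and sum over the shells. For $E\in\Kd{-s}$ this gives
\begin{equation}\label{doubling}
\|E\|_{\om_{tR}}\le c\,t^s\|E\|_{\om_R}\qquad\text{for }t\ge1,\ R\ge2^{j_0}.
\end{equation}
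Let $k:=\dim\Kd{-s}$. For large $n$ we can choose a basis $H_{n,1},\dots,H_{n,k}$ of $\Kd{-s}$ which is orthonormal in $\Lz(\om_{R_n})$. By \eqref{doubling}, along a subsequence $H_{n,l}^{(n)}\wto W_l$ in $\Lloc(\RN)$. By \eqref{Hconv} and \eqref{remov}, $W_l\in\mathcal W_s(\eps_\infty)$.

Suppose that $\sum_la_lW_l=0$ with $\sum_la_l^2=1$, and put $H_n:=\sum_la_lH_{n,l}$. Then $H_n^{(n)}\wto0$, so \eqref{cacc} and \eqref{doubling} give $1\le c\|\Gamma_1H_n^{(n)}\|_{Z_1}\to0$. Hence the $W_l$ are independent.

It remains to show that they span. Let $W\in\mathcal W_s(\eps_\infty)$ and fix $s'\in(s,s+\gamma)$. By Lemma \ref{lemclosed}, $\Kd{-s'}=\Kd{-s}$ and the space $\eps X_{-s'}+Y_{-s'}$ is closed. It equals $\Lq{-s'}$, because $\Kd{s'}=\{0\}$. For $P\ge1$ put
\[
F:=\eps_\infty T_PW-T'_P\eps_\infty W .
\]
This form vanishes outside $Z_P$, and $\|F\|_{Z_P}\le cP^s$. Define $F_n$ by $F_n^{(n)}=F$. We solve the equation $\eps E-D=F_n$ twice.

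First we take the solution $(E_n,D_n)\in X_0\times Y_0$. Its rescalings are bounded in $\Lz(\RN)$. By \eqref{Hconv} and \eqref{remov}, each weak limit $(E,D)$ consists of an irrotational and a solenoidal form in $\Lz(\RN)$ with $\eps_\infty E-D=F$. Since such forms are orthogonal, there is only one such pair. Hence $E_n^{(n)}\wto T_PW$.

Next we take a solution $(E_n',D_n')\in X_{-s'}\times Y_{-s'}$ with
$\|E'_n\|_{-s'}\le c\|F_n\|_{-s'}\le c(PR_n)^{-s'}P^s$. Then
\[
\|E_n'^{\,(n)}\|_{U_t}\le c\,t^{s'}P^{s-s'}\qquad\text{for }t\ge1,
\]
with $c$ independent of $n$, $t$ and $P$.

The differences $E_n-E'_n$ lie in $\Kd{-s'}=\Kd{-s}$, and their norms in $\Lz(\om_{R_n})$ are bounded. So along a subsequence their rescalings converge weakly to some $W_P\in\Lin\{W_l\}$. We conclude that $\|W-W_P\|_{U_t}\le c\,t^{s'}P^{s-s'}$ for $1\le t\le P$. Letting $P\to\infty$, we find $W$ in the $\Lloc$-closure of the finite dimensional space $\Lin\{W_l\}$, and hence in this space.
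\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The assertions on $\nn(s)$ follow from Lemmas \ref{lemfinite}, \ref{lemclosed} and \ref{lemindex}. The sums $X_{\pm s}+\eps^{-1}Y_{\pm s}$ are closed and have the annihilators $\Kd{\mp s}$. Since $\Kd{s}=\{0\}$ and $\Cc(\om)$ is dense, this gives the displayed formulas in (i) and (ii).

Let $N\ge3$. Lemma \ref{lemdir} (i) completes the proof of (i). It also shows that the closed spaces $\bR{s}\oplus_\eps\eps^{-1}\bD{s}$ and $\Lq{s}\cap(\Hd{})^{\perp_\eps}$ have the annihilators $\Hd{}\dotplus\Kd{-s}$ and $\Hd{}$. This completes (ii).

In case (iii), Lemma \ref{lemdir} gives $\Hd{\pm s}=\Hd{}$. So $\bR{t}+\eps^{-1}\bD{t}=\Lq{t}\cap(\Hd{})^{\perp_\eps}$ by Theorem \ref{thmA}, and this sum is direct because $\Kd{t}=\{0\}$. By the closed graph theorem the inclusion $\Hd{}\subset\Lq{-t}$ is continuous. Hence for $F\in\Lq{t}$ the Riesz representation theorem gives a unique $H\in\Hd{}$ with $F-H\perp_\eps\Hd{}$. This proves (iii). All summands are closed, so the projections are continuous.
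\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $\eps_0$ be a constant medium. For $\xi\ne0$ the equations $\xi\wedge v=0$ and $\xi\ip\eps_0v=0$ imply $v=\xi\wedge w$ for some $w$, hence $\eps_0v\cdot v=0$ and $v=0$. So the Fourier transform of any $E\in\mathcal W_s(\eps_0)$ is supported at the origin. Thus $E$ is a polynomial, and its homogeneous parts are solutions as well.

We count the solutions which are homogeneous of degree $\sigma$. They are the forms $\rot u$ with $u$ in the kernel of $A:=\dv\eps_0\rot$, acting on $(q-1)$-forms with homogeneous polynomial coefficients of degree $\sigma+1$. In the Fischer inner product, for which $\partial_i$ is adjoint to multiplication by $x_i$, the adjoint of $A$ is $p\mapsto x\ip\eps_0(x\wedge p)$. By positivity its kernel is $\{p:x\wedge p=0\}$, whatever $\eps_0$ is. So $\dim\ker A$ does not depend on $\eps_0$, and neither does the number $\dim\ker A-\dim\ker\rot$ of independent solutions. For $\eps_0=\id$ this number is $\mu^q_\sigma>0$, see \cite[Theorem 1]{WW}.

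Limit media exist by Lemma \ref{lemH}, and the solutions just counted show that $-N/2-\sigma$ is critical. Conversely, let $E\ne0$ satisfy \eqref{crit} with a weight $-s<0$. Then $E\in\Lloc(\RN)$, and $E\in\mathcal W_s(\eps_\infty)$ by \eqref{remov}. So $E$ is a polynomial. The bound $\|E\|_{Z_R}\le cR^s$ for $R\to0$ and $R\to\infty$ forces it to be homogeneous of degree $s-N/2\in\Nn$. By symmetry this determines $\Sigma(\eps)$, and the count above gives $\nn(s)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemex}]
Let $\eps_\infty$ be the H-limit of $\eps_n$, and let $\xi$ be a constant $q$-form. In case (i) a subsequence of $\eps_n$ converges to a constant in $\mathrm L^1(Z_1)$. Since the shells overlap, it converges to this constant in $\mathrm L^1_{\mathrm{loc}}(\RNo)$. Now \eqref{Hconv} with $E_n=\xi$ and $D_n=0$ shows that $\eps_\infty$ is constant.

In case (ii) we use the usual correctors \cite[Chapter 7]{JKO}. In $\Lz$ of the period cell, or of the probability space, subtract from $\xi$ its $\eps_0$-orthogonal projection onto the closure of the rotations. The result is a periodic, or stationary, irrotational form $E^\xi$ with mean $\xi$ for which $\eps_0E^\xi$ is solenoidal. By periodicity, or by the ergodic theorem, $E^\xi(R_n\,\cdot\,)\wto\xi$, the forms $(\eps_0E^\xi)(R_n\,\cdot\,)$ converge weakly to a constant, and the functions $|E^\xi(R_n\,\cdot\,)|^2$ are locally equi-integrable. Therefore $((\eps-\eps_0)E^\xi)(R_n\,\cdot\,)\to0$ in $\Lloc$, and $\eps_\infty\xi$ is constant by \eqref{Hconv}.
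\end{proof}

For the last theorem let $m:=N/2-q$, so that $\lambda_\sigma+m^2=(N/2+\sigma)^2$. For $s>0$ put
\begin{equation}\label{theta}
\vartheta_\sigma(s)^2:=\frac{4s^2\lambda_\sigma}{(\lambda_\sigma+(s+m)^2)(\lambda_\sigma+(s-m)^2)}
=\frac{4s^2\lambda_\sigma}{((N/2+\sigma)^2-s^2)^2+4s^2\lambda_\sigma}.
\end{equation}
With $k:=K^{1/2}+K^{-1/2}=\sqrt{\kappa^2+4}$ we have $s\in I_\sigma$ if and only if $k\vartheta_\sigma(s)\ge2$. Also $\vartheta_\sigma(s)\to0$ as $\sigma\to\infty$. We use that the $\lambda_\sigma$ are the eigenvalues of the Hodge Laplacian on exact $q$-forms of the unit sphere $S$, see \cite{GM,WW}.

\begin{lem}\label{lemangle}
Let $s>0$. If $E$ is irrotational and $D$ is solenoidal, both in $\Lz$ with compact support in $\RNo$, then
\[
|\skp{r^sE}{r^sD}|\le\max_\sigma\vartheta_\sigma(s)\,\|r^sE\|_{\RN}\|r^sD\|_{\RN}.
\]
\end{lem}

\begin{proof}
By mollification we may assume that $E$ and $D$ are smooth. With $t=\log r$ we write
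\[
E=e^{-(s+m)t}(dt\wedge a+b),\qquad D=e^{-(s+m)t}(dt\wedge a'+b'),
\]
where $a,a',b,b'$ are forms on $S$ depending on $t$. Then $\skp{r^sE}{r^sD}=\int_\R\int_S(a\cdot a'+b\cdot b')$, and similarly for the norms. With the exterior derivative $d_S$ of $S$ and its adjoint $d_S^*$, the equations $\rot E=0$ and $\dv D=0$ read
\begin{equation}\label{cyl}
d_Sb=0,\quad(\partial_t-s-m)b=d_Sa,\qquad d_S^*a'=0,\quad(\partial_t-s+m)a'=d_S^*b'.
\end{equation}
The harmonic parts of $b$ and $a'$ solve homogeneous linear differential equations in $t$ and have compact support, so they vanish. Thus $b$ is exact and $a'$ is coexact on $S$.

Let $\psi_j$ be an orthonormal basis of exact eigenforms of rank $q$, with eigenvalues $\ell_j\in\{\lambda_\sigma\}$. The forms $\phi_j:=\ell_j^{-1/2}d_S^*\psi_j$ are an orthonormal basis of the coexact $(q-1)$-forms. Let $a_j,a_j'$ be the coefficients of $a,a'$ along $\phi_j$, and $b_j,b_j'$ those of $b,b'$ along $\psi_j$. By \eqref{cyl},
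\[
\sqrt{\ell_j}\,a_j=(\partial_t-s-m)b_j,\qquad\sqrt{\ell_j}\,b_j'=(\partial_t-s+m)a_j'.
\]
Integration by parts in $t$ gives
\begin{gather*}
\skp{r^sE}{r^sD}=\sum_j\int(a_ja_j'+b_jb_j')=-\sum_j\frac{2s}{\sqrt{\ell_j}}\int b_ja_j',\\
\|r^sE\|^2_{\RN}\ge\sum_j\Big(1+\frac{(s+m)^2}{\ell_j}\Big)\int b_j^2,\qquad
\|r^sD\|^2_{\RN}\ge\sum_j\Big(1+\frac{(s-m)^2}{\ell_j}\Big)\int a_j'^{\,2}.
\end{gather*}
The Cauchy-Schwarz inequality and \eqref{theta} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Multiplying a medium by a constant, we may assume $c_\pm=K^{\pm1/2}$. Then $D=\eps E$ implies
\begin{equation}\label{cone}
|E|^2+|D|^2\le k\,E\cdot D .
\end{equation}
Conversely, \eqref{cone} says that $|D-\frac k2E|\le\frac\kappa2|E|$. So for $E\neq0$ we have $D=\eps E$ with
\[
\eps:=\tfrac k2\,\id+|D-\tfrac k2E|\,|E|^{-1}Q,
\]
where $Q$ is a reflection, or the identity, taking the direction of $E$ to that of $D-\frac k2E$. This $\eps$ has the bounds $K^{\pm1/2}$. A medium which is homogeneous of degree zero is its own limit medium. Therefore
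\begin{equation}\label{recipe}
\begin{gathered}
\text{$s\in\Sigma_K$ if $s>0$ and \eqref{cone} holds for a nowhere vanishing exact $E$}\\
\text{and a coexact $D$ in $\RNo$, both homogeneous of degree $s-N/2$.}
\end{gathered}
\end{equation}

\emph{The inclusion in (i).} Let $s>0$ lie in no $I_\sigma$, so that $k\max_\sigma\vartheta_\sigma(s)<2$. Let $E$ satisfy \eqref{crit} for a medium of contrast at most $K$, and define $E_R$, $D_R$ by \eqref{twocut}. They satisfy \eqref{cone} outside $Z_R\cup Z_{1/R}$. With $J_R:=\|r^sE_R\|_{\RN}^2+\|r^sD_R\|_{\RN}^2$, Lemma \ref{lemangle} gives
\[
J_R\le\tfrac k2\max_\sigma\vartheta_\sigma(s)\,J_R+c\|r^sE\|^2_{Z_R\cup Z_{1/R}}.
\]
So $J_R$ is bounded, and $r^sE\in\Lz(\RN)$. Then the last term tends to zero, and $E=0$. Since $\lambda_\sigma\le(N/2+\sigma)^2$, the interval $I_\sigma$ lies in $(N/2+\sigma)[K^{-1/2},K^{1/2}]$. This gives the lower bound for $s_K$.

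\emph{A radial example.} Split a form $\omega$ into its normal part $\omega^{\mathrm n}:=r^{-2}x\wedge(x\ip\omega)$ and its tangential part $\omega^{\mathrm t}:=\omega-\omega^{\mathrm n}$. For $\theta>0$ let $\eps_\theta\omega:=\omega^{\mathrm n}+\theta\omega^{\mathrm t}$. Let $\phi$ be a coexact eigenform of rank $q-1$ on $S$ with eigenvalue $\lambda_\sigma$, pulled back to $\RNo$. Put
\begin{equation}\label{radial}
\nu:=\sqrt{m^2+\theta\lambda_\sigma},\qquad E:=\rot(r^{\nu-m}\phi).
\end{equation}
For $D=\eps_\theta E$ and $s=-\nu$ we have $a'=(\nu-m)\phi$ and $b'=\theta d_S\phi$ in \eqref{cyl}. So $D$ is solenoidal. For $q=1$ it has no flux, since $\phi$ has mean zero. As $\|E\|_{Z_R}=cR^\nu$, we get $\pm\nu\in\Sigma(\eps_\theta)$. The contrast of $\eps_\theta$ is at most $K$ for $\theta\in[1/K,K]$. For $q=N/2$ the corresponding $\nu$ fill $I_\sigma$, which completes (i). The choice $\sigma=0$, $\theta=1/K$ gives the upper bound in (iv).

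\emph{Proof of (ii).} We first construct a constant $q$-form $\omega$ with $|\xi\ip\omega|^2=q$ for all unit vectors $\xi$. Such a form has $|\omega|^2=N$, and $*\omega$ has the same property with $q'$ in place of $q$. So let $q\le N/2$. If $q$ divides $N$, take $\sqrt q$ times the sum of $N/q$ basic forms with disjoint index sets. This covers $q=2$ and $q=N/2$. If $3\le q<N/2$, take the sum of the $N$ basic forms whose index sets are the translates of
\[
B:=\{0,1,\dots,q-2,q\}\subset\mathbb Z/N\mathbb Z .
\]
Two translates share at most $q-2$ elements, since $B\setminus(B+1)$ contains $0$ and $q$, and $B\setminus(B+i)$ contains $0$ and $1$ for $2\le i\le N/2$. Each index lies in $q$ translates. So the forms $dx^i\ip\omega$ are mutually orthogonal and have length $\sqrt q$, as required.

Now $|\omega^{\mathrm n}|^2=q$ and $|\omega^{\mathrm t}|^2=q'$ everywhere. Put
\begin{align}
E&:=\rot(r^{s-N/2}x\ip\omega)=r^{s-N/2}\big((s-m)\omega^{\mathrm n}+q\,\omega^{\mathrm t}\big),\label{Eom}\\
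D&:=\dv(r^{s-N/2}x\wedge\omega)=r^{s-N/2}\big(q'\omega^{\mathrm n}+(s+m)\omega^{\mathrm t}\big).\notag
\end{align}
On $S$ we find
\[
E\cdot D=2s\lambda_0,\qquad|E|^2=q(\lambda_0+(s-m)^2),\qquad|D|^2=q'(\lambda_0+(s+m)^2).
\]
Hence $E\cdot D=\vartheta_0(s)|E||D|$. Multiply $D$ by the positive constant which makes $|D|=|E|$. Then \eqref{cone} holds for $s\in I_0$, and \eqref{recipe} gives $I_0\subset\Sigma_K$.

Let $g_s(\lambda):=(\lambda+m^2-s^2)/\sqrt\lambda$. If $(s^\flat)^2\ge m^2-\lambda_0$, then $g_{s^\flat}$ increases on $[\lambda_0,\infty)$. For $0<s<s^\flat$ we obtain $g_s(\lambda_\sigma)>g_{s^\flat}(\lambda_0)=\kappa s^\flat\ge\kappa s$, so $s$ lies in no $I_\sigma$. Thus $s_K=s^\flat$. Finally $m^2\le\lambda_0$ if $|m|\le N/\sqrt8$.

\emph{Proof of (iii).} We have $s^\flat\le N^2/(2k)$. So by (ii) only $q\in\{2,N-2\}$ with odd $N\ge5$ remains. The map $(E,D)\mapsto(*D,*E)$ preserves the conditions in \eqref{recipe}, so let $q=2$. Then $m\ge1/2$.

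Define $E$ by \eqref{Eom} with $\omega:=dx^1\wedge dx^2+dx^3\wedge dx^4$ and $0\le s\le1/4$. At each point $E$ is a positive multiple of the image of $\omega$ under the invertible linear map which multiplies the radial direction by $(s-m)/2$. So $E\wedge E\ne0$, and hence $\xi\wedge E\neq0$ for all $\xi\ne0$. By duality $v\mapsto E\wedge v$ maps the $(N-3)$-forms onto the $(N-1)$-forms. Let $v$ be the pointwise solution of least norm of
\[
E\wedge v=r^{2s-N}*x .
\]
It is homogeneous of degree $s+1-N/2$ and smooth in $(x,s)\in S\times[0,1/4]$. Define the coexact form $D$ by $*D=\rot v$. Applying $\rot$ to the last display gives $E\cdot D=2s\,r^{2s-N}$, while $|E|^2+|D|^2\le c\,r^{2s-N}$ with $c=c(N)$. So \eqref{cone} holds with $s=c/(2k)$ as soon as $k\ge2c$. For the remaining $K$ we use $s_K\le N/2$, which comes from $\eps=\id$.

\emph{The lower bound in (iv).} Let $E$ satisfy \eqref{crit} with a weight $-s<0$. By \eqref{remov}, $E\in\mathcal W_s(\eps_\infty)$. Then $E$ (for $q=1$) or $*\eps_\infty E$ (for $q=N-1$) is the gradient of an entire solution $u$ of a scalar divergence form equation of contrast at most $K$. The De Giorgi-Nash theorem \cite[Theorem 8.24]{GT}, combined with the Caccioppoli and Poincar\'e inequalities, gives $\alpha=\alpha(N,K)>0$ with
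\[
\|\nabla u\|_{U_t}\le c\,(t/R)^{N/2-1+\alpha}\|\nabla u\|_{U_R}\qquad\text{for }t\le R .
\]
If $s<N/2-1+\alpha$, then letting $R\to\infty$ shows $E=0$.
\end{proof}

\begin{rem}
Let $\eps=\eps_{\theta(r)}$ with $\theta(r)=2+\sin\log\log r$ for large $r$. This medium can be taken smooth, and each $\eps_\theta$ with $1\le\theta\le3$ is one of its limit media. By \eqref{radial}, $\Sigma(\eps)$ contains the intervals $[\sqrt{m^2+\lambda_\sigma},\sqrt{m^2+3\lambda_\sigma}]$, which overlap for large $\sigma$. So for this medium the decomposition fails for all large $|s|$, in every exterior domain.
\end{rem}

\appendix
\section{Appendix}

\subsection{Weighted Dirichlet forms}

\begin{lem}\label{lemdir}
Let $N\ge3$ and $s\ge0$.
\begin{itemize}
\item[\bf(i)] $\Hd{-s}=\Hd{}\dotplus\Kd{-s}$, and $\Hd{}$ is closed in $\Lq{-s}$.
\item[\bf(ii)] If $q\ne1$ or $s<N/2-1$, then the codimension of $\Hd{s}$ in $\Hd{}$ is at most that of $\eps X_s+Y_s$ in $\Lq{s}$.
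\end{itemize}
\end{lem}

\begin{proof}
Let $E\in\Hd{-s}$. Put $\zeta:=0$ if $q\ne1$. If $q=1$, let $\zeta$ be the multiple of $\rot r^{2-N}$ which has the same flux as $\eps E$. Then $\eps E-\zeta$ is coexact in $A_1$. By Lemma \ref{lemXY} (ii) the form $D:=(1-T_1')(\eps E-\zeta)$, extended by zero, lies in $Y_{-s}$.

The remainder $F:=\eps E-D$ depends linearly on $E$ and equals $\zeta$ in $A_2$. Hence $\|F\|_t\le c_t\|E\|_{\om_2}$ for all $t<N/2-1$, and for all $t$ if $q\ne1$. In particular $F\in\Lq{}$, so $F=\eps E_1-D_1$ with unique $E_1\in X_0$ and $D_1\in Y_0$. Then $\eps(E-E_1)=D-D_1\in Y_{-s}$. Thus $E-E_1\in\Kd{-s}$ and $E_1\in\Hd{-s}\cap\Lq{}=\Hd{}$. The sum in (i) is direct because $\Hd{}\cap\Kd{-s}\subset\Kd{0}=\{0\}$ by Lemma \ref{lemXY} (iv).

For $E\in\Hd{}$ we get $E=E_1$, hence $\|E\|_0\le c\|E\|_{\om_2}$. So $\Hd{}$ is closed in $\Lq{-s}$. In case (ii) we have $F\in\Lq{s}$. If $F\in\eps X_s+Y_s$, then $E=E_1\in X_s$ by uniqueness. This proves (ii).
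\end{proof}

\subsection{Compactness of media}\label{appH}

\begin{proof}[Proof of Lemma \ref{lemH}]
We use Tartar's oscillating test functions. Let $X$ be the space of irrotational $q$-forms in $\Lz(\RN)$. Its orthogonal complement consists of the solenoidal forms. For $\Phi\in X$ let $G_n\Phi\in X$ be the unique form for which $\eps_nG_n\Phi-\Phi$ is solenoidal. The operators $G_n$ are self-adjoint on $X$ with $c_+^{-1}\le G_n\le c_-^{-1}$. Along a subsequence $G_n\to G_\infty$ and $\eps_nG_n\to M$ in the weak operator topology, and $G_\infty$ is invertible on $X$.

For $j\in\mathbb N$ and a constant $q$-form $\xi$ put
\[
\Phi^\xi:=q^{-1}G_\infty^{-1}\rot(\chi_j\,x\ip\xi),\qquad E_n^\xi:=G_n\Phi^\xi,\qquad\eps^j\xi:=M\Phi^\xi .
\]
Then $E_n^\xi\wto\xi$ and $\eps_nE_n^\xi\wto\eps^j\xi$ in $\Lz(U_j)$. Let $E_n$, $D_n$, $F$ be as in \eqref{Hconv}. We apply the div-curl lemma to both sides of $E_n\cdot\eps_nE_n^\xi=\eps_nE_n\cdot E_n^\xi$ and obtain
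\begin{equation}\label{osc}
E\cdot\eps^j\xi=(D+F)\cdot\xi\qquad\text{in }G\cap U_j .
\end{equation}
Taking for $E_n$ the test functions themselves, we see that the matrices $\eps^j$ are symmetric and agree where two of them are defined. They define $\eps_\infty$ on $\RN$, and \eqref{osc} is then \eqref{Hconv}. Finally $\eps_nE_n^\xi\cdot E_n^\xi\to\eps_\infty\xi\cdot\xi$ as distributions in $U_j$. Weak lower semicontinuity gives $\eps_\infty\xi\cdot\xi\ge c_-|\xi|^2$ and $\eps_\infty\xi\cdot\xi\ge c_+^{-1}|\eps_\infty\xi|^2$. Hence $c_-\le\eps_\infty\le c_+$.
\end{proof}

\subsection{Vector fields in three dimensions}

Let $N=3$, and identify $1$-forms and $2$-forms with vector fields. Let $\mathrm H_s(\mathring{\curl}_0)$ and $\mathrm H_s(\mathring{\dv}_0)$ be the curl-free fields with vanishing tangential trace and the divergence-free fields with vanishing normal trace in $\Lz_s(\om)$. Let $\mathbb C_s$ and $\mathbb G_s$ be the closures in $\Lz_s(\om)$ of the curls of fields in $\mathrm H(\curl,\om)$ and of the gradients of functions in $\mathrm H^1(\om)$, in both cases with bounded support. We apply our results to $q=1$ with the medium $\eps$ and to $q=2$ with the medium $\eps^{-1}$. These two cases have the same critical set and the same $\nn(s)$, since for $\om=\R^3$ the Hodge star operator exchanges their irrotational and solenoidal forms. We obtain

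\begin{theo}
Let $\om\subset\R^3$ be any exterior domain and $\eps$ any medium. Consider the sums
\[
\mathrm H_s(\mathring{\curl}_0)+\eps^{-1}\mathbb C_s,\qquad\mathbb G_s+\eps^{-1}\mathrm H_s(\mathring{\dv}_0).
\]
\begin{itemize}
\item[\bf(i)] If $|s|\le1/2$, both sums are direct and equal to $\Lz_s(\om)$. For every $s$ with $|s|>1/2$ there is a medium for which neither sum is closed.
\item[\bf(ii)] Let $\eps$ homogenize at infinity. If $|s|<3/2$, both sums are direct and equal to $\Lz_s(\om)$. If $|s|\in3/2+\Nn$, neither is closed.
\item[\bf(iii)] Let $\eps$ homogenize at infinity, and let $j+1/2<|s|<j+3/2$ with $j\in\mathbb N$. For $s>0$ both sums are direct and closed, of codimension $j(j+2)$. For $s<0$ both equal $\Lz_s(\om)$, and the summands intersect in a space of dimension $j(j+2)$.
\end{itemize}
\end{theo}

Here the second claim in (i) comes from \eqref{radial} with $\sigma=0$ and $\theta=(s^2-1/4)/2$, and (iii) uses $\mu^1_\sigma=2\sigma+3$.

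\end{document}
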